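# A short proof of the eigenvalue asymptotics for the one-particle kinetic energy density operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sobolev proved that the eigenvalues of the kinetic energy density operator of an atomic bound state satisfy $n^2\lambda_n\to B^2$. We give a self-contained proof based on Hardy's inequality and Fourier series. One commutator identity shows that the gradient of the eigenfunction is an explicit cusp kernel plus a trace class kernel. After its coefficients are approximated by step functions, the cusp kernel is diagonalized by plane waves on cubes, up to a negligible error.

## 1. The theorem

Let $N\ge2$, $Z>0$, and let $0\ne\psi\in H^2(\mathbb R^{3N})$ solve
$$(-\Delta+V)\psi=E\psi,\qquad V=-\sum_{j}\frac Z{|x_j|}+\sum_{j<k}\frac1{|x_j-x_k|}.$$
No permutation symmetry is assumed. The function $\psi$ is continuous [10]. We use this only to read its restrictions to the planes $x_j=x_k$ pointwise rather than as traces.

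Put $m=N-1$. For $y=(y_1,\dots,y_m)\in\mathbb R^{3m}$ and $x\in\mathbb R^3$, let
$$\psi_j(y,x)=\psi(y_1,\dots,y_{j-1},x,y_j,\dots,y_m),\qquad \Psi=(\psi_1,\dots,\psi_N).$$
The *kinetic energy density operator* $T\ge0$ on $L^2(\mathbb R^3)$ has the kernel
$$\tau(x,x')=\sum_{j=1}^N\int\overline{\nabla_x\psi_j(y,x)}\cdot\nabla_{x'}\psi_j(y,x')\,dy .$$
Let $\lambda_1(T)\ge\lambda_2(T)\ge\dots$ be its eigenvalues. Define
$$h(t)=\Big(\frac18\sum_{j<k}\int_{\mathbb R^{3N-6}}|\psi|^2\big|_{x_j=x_k=t}\Big)^{1/2},\qquad t\in\mathbb R^3,$$
where the integral is over the remaining variables and is absent if $N=2$. Finally, set
$$\mathcal C_\nu=\nu+[-\tfrac12,\tfrac12)^3,\qquad \rho_\nu=\int_{\mathcal C_\nu}\int|\Psi(y,x)|^2\,dy\,dx,\qquad\nu\in\mathbb Z^3 .$$

**Theorem.** *Suppose that $\sum_\nu\rho_\nu^{1/2}<\infty$. Then $h\in L^1(\mathbb R^3)$ and*
$$\lim_{n\to\infty}n^2\lambda_n(T)=B^2,\qquad B=\frac4{3\pi}\int_{\mathbb R^3}h(t)\,dt .$$

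### Previous results

Sobolev [11, Theorems 2.3 and 2.4] proved the theorem under the stronger hypothesis $|\psi(\mathbf x)|\le Ce^{-c|\mathbf x|}$. He wrote $h$ in a different form, which we recover in Section 5. The version above is due to Fournais and Sobolev [5, Theorem 1.1(2)], whose paper also streamlines the original argument. Both proofs rest on:

1. pointwise bounds for higher derivatives of $\psi$ near the coalescence set, originating in [6];
2. the Birman–Solomyak singular value estimates for kernels in Besov spaces [1];
3. the Birman–Solomyak asymptotics for pseudodifferential operators with homogeneous symbols [2], reached through cut-offs and a model operator.

To isolate the cusp, [11] uses the analytic structure theorem of [4], while [5] uses a Jastrow factor. Sobolev [12] gave a more elementary proof of the upper bound $\lambda_n(T)\le Cn^{-2}$, which avoids item 2 but still needs item 1. The paper [5] also treats the ordinary density matrix and the faster decay for antisymmetric $\psi$. We do not consider those questions.

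### What is new

The contribution is the proof. It uses none of items 1–3, no analyticity, and no cut-offs around the nucleus or around multiple collisions. It has two parts.

- Proposition A extracts the cusp globally, with a **trace class** remainder, using only $H^2$ estimates.
- Proposition B finds the asymptotics of the cusp operator for arbitrary weighted $L^2$ coefficients, by reduction to an **explicit singular value decomposition**.

The only inputs are Hardy's inequality, the embedding $H^2(\mathbb R^3)\subset C_b(\mathbb R^3)$, and textbook facts about singular values [3, Chapter 11].

Several ideas are borrowed. The factorization $T=A^*A$ is from [11], and the perturbation scheme (1) below is that of Birman and Solomyak. Lemma 2 is a differentiated form of the Jastrow substitution [9]; for related gains of $L^2$ regularity see [7, 13]. Fourier truncation is used to bound singular values in [12]. For $m=1$, Proposition B is a Weyl law of Birman–Solomyak type, which we reprove. The orthogonality that handles $m>1$ is the one behind Hoeffding's decomposition [8].

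## 2. Preliminaries

Unlabelled norms are $L^2$ norms, and constants $C$ may depend on $\psi$. For a vector-valued kernel $K(y,x)$, we write $\operatorname{Op}(K)$ for the operator $u\mapsto\int K(\cdot,x)u(x)\,dx$ on $L^2(\mathbb R^3)$. Regarding $\nabla_x\Psi$ as $\mathbb C^N\otimes\mathbb C^3$-valued, we have
$$T=\operatorname{Op}(\nabla_x\Psi)^*\operatorname{Op}(\nabla_x\Psi).$$

### Singular values

For a compact operator $A$ with singular values $s_n(A)$, put
$$D(A)=\limsup_{n\to\infty} n\,s_n(A),\qquad d(A)=\liminf_{n\to\infty} n\,s_n(A).$$
Apply Ky Fan's inequality $s_{i+j-1}(A+A')\le s_i(A)+s_j(A')$ with $i=\lceil\theta n\rceil$ and $j=\lceil(1-\theta)n\rceil$. Letting $n\to\infty$ and minimizing over $\theta\in(0,1)$ gives
$$\sqrt{D(A+A')}\le\sqrt{D(A)}+\sqrt{D(A')},\qquad \sqrt{d(A+A')}\le\sqrt{d(A)}+\sqrt{D(A')}.\tag{1}$$

Call $A$ *negligible* if $D(A)=0$. Adding a negligible operator changes neither $D$ nor $d$. Trace class operators are negligible. So are finite sums of negligible operators and their products with bounded operators.

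**Lemma 1.** *If $\int\|R(y,\cdot)\|_{H^2(\mathbb R^3)}^2\,dy<\infty$ and $v\in L^2(\mathbb R^3)$, then the kernel $R(y,x)v(x)$ defines a trace class operator.*

*Proof.* The Green function $Y(x)=e^{-|x|}/(4\pi|x|)$ of $1-\Delta$ lies in $L^2(\mathbb R^3)$, and
$$R(y,x)v(x)=\int\big[(1-\Delta_z)R(y,z)\big]\,\big[Y(z-x)v(x)\big]\,dz .$$
This is the kernel of a product of two Hilbert–Schmidt operators. ∎

### A weight

Define $w>0$ by
$$w(x)^2=\sum_\nu\rho_\nu^{1/2}\,(1+|x-\nu|^2)^{-2}.$$
Then $w$ is smooth and bounded, and
$$w\in L^2(\mathbb R^3),\qquad|\partial^\alpha w|\le C_\alpha w,\qquad f(y,x):=\frac{\Psi(y,x)}{w(x)}\in L^2(\mathbb R^{3N}).\tag{2}$$
The first property follows from $\sum\rho_\nu^{1/2}<\infty$. The second holds for $(1+|x|^2)^{-2}$, hence for $w^2$, hence for $w$. For the third, $w^2\ge c\rho_\nu^{1/2}$ on $\mathcal C_\nu$, so $\|f\|^2\le C\sum\rho_\nu^{1/2}$. Since $\nabla\log w$ is bounded, we also have
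$$w(t)\le Cw(x)\quad\text{for }|x-t|\le2.\tag{3}$$
If $\psi$ decays exponentially, one may simply take $w=(1+|x|^2)^{-1}$.

### The cusp operator

Let $\omega(x)=x/|x|$. Its distributional derivatives of orders one and two are locally integrable functions, bounded by $C|x|^{-1}$ and $C|x|^{-2}$ respectively. Fix a radial $\chi\in C_c^\infty(\{|x|<1\})$ equal to $1$ near $0$, and put
$$\Phi=\chi\omega,\qquad\widehat\Phi(p)=\int e^{-ip\cdot x}\Phi(x)\,dx .$$
Since $\omega=\nabla|x|$ and $\Delta^2|x|=-8\pi\delta$, we have $\Delta^2\Phi+8\pi\nabla\delta\in C_c^\infty$. Hence $|p|^4\widehat\Phi(p)=-8\pi ip+O(1)$. As $\Phi$ is integrable and odd,
$$|\widehat\Phi(p)|\le C(1+|p|)^{-3},\qquad\lim_{|p|\to\infty}|p|^3|\widehat\Phi(p)|=8\pi,\qquad\widehat\Phi(0)=0.\tag{4}$$

For a tuple $b=(b_1,\dots,b_m)$ of functions $b_k:\mathbb R^{3m}\to\mathbb C^q$, define
$$M_b=\operatorname{Op}\Big(\sum_{k=1}^mb_k(y)\otimes\Phi(x-y_k)\Big),$$
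$$h_b(t)=\Big(\sum_{k=1}^m\int_{\mathbb R^{3m-3}}|b_k|^2\big|_{y_k=t}\Big)^{1/2},\qquad
\|b\|_w^2=\|h_b/w\|^2=\sum_{k=1}^m\int\frac{|b_k(y)|^2}{w(y_k)^2}\,dy .$$
If $\|b\|_w<\infty$, then $M_b$ is Hilbert–Schmidt, because $w$ is bounded.

## 3. Extracting the cusp

**Proposition A.** *Let $b_k(y)=\frac14\Psi(y,y_k)$. Then $\|b\|_w<\infty$, and $\operatorname{Op}(\nabla_x\Psi)-M_b$ is trace class.*

Identify $(y,x)$ with $(x_1,\dots,x_N)$. On $\mathbb R^{3N}$, the symbols $\nabla$ and $\Delta$ refer to all variables. Since $V$ is permutation invariant, $\Delta\Psi=(V-E)\Psi$. Introduce the bounded vector field
$$a(y,x)=-\frac Z2\,\omega(x)+\frac14\sum_{k=1}^m\omega(x-y_k).$$
In $\mathbb R^3$ we have $\Delta\omega=2\nabla|x|^{-1}$. Both $\Delta_x$ and $\Delta_{y_k}$ act on $\omega(x-y_k)$, so
$$\Delta a=\nabla_xV\tag{5}$$
in the sense of distributions. Hardy's inequality $\||x|^{-1}g\|\le2\|\nabla g\|$ in $\mathbb R^3$, applied in one particle variable at a time, gives
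$$\|Vg\|+\big\||\nabla a|\,g\big\|\le C\|\nabla g\|,\qquad g\in H^1(\mathbb R^{3N}).\tag{6}$$

**Lemma 2.** *Both $f=\Psi/w$ and $\nabla_xf-f\otimes a$ belong to $H^2(\mathbb R^{3N})$.*

*Proof.* For $\varepsilon\ge0$, the function $f_\varepsilon=\Psi/(w+\varepsilon)$ satisfies
$$(\Delta-V)f_\varepsilon=-Ef_\varepsilon-\frac{2\nabla w\cdot\nabla_xf_\varepsilon+f_\varepsilon\Delta w}{w+\varepsilon}.\tag{7}$$
For $\varepsilon>0$ we have $f_\varepsilon\in H^2$. By (2), (6) and $\|\nabla g\|^2\le\|g\|\|\Delta g\|$,
$$\|\Delta f_\varepsilon\|\le C\big(\|\nabla f_\varepsilon\|+\|f_\varepsilon\|\big)\le\tfrac12\|\Delta f_\varepsilon\|+C'\|f\|,$$
with constants independent of $\varepsilon$. Thus $f_\varepsilon$ is bounded in $H^2$. It tends to $f$ in $L^2$ as $\varepsilon\to0$, so $f\in H^2$. Now (7) with $\varepsilon=0$ shows that $(\Delta-V)f\in H^1$.

Let $\partial_i$, $i=1,2,3$, be the components of $\nabla_x$. For $g\in C_c^\infty(\mathbb R^{3N})$, the Leibniz rule and (5) give
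$$\Delta(\partial_ig-a_ig)=\partial_i\big((\Delta-V)g\big)+V\partial_ig-2\nabla a_i\cdot\nabla g-a_i\Delta g.\tag{8}$$
By (6), every term is continuous as a map from $g\in H^2$ to distributions. So (8) holds for all $g\in H^2$, and in particular for $g=f$.

For $g=f$, the first term on the right is in $L^2$ because $(\Delta-V)f\in H^1$. The next two are in $L^2$ by (6), and the last because $a$ is bounded. Hence $\partial_if-a_if$ and its Laplacian are both in $L^2$. ∎

**Lemma 3.** *If $g\in H^2(\mathbb R^3)$ and $g(t)=0$, then $\|g\,\omega(\cdot-t)\|_{H^2}\le C\|g\|_{H^2}$, with an absolute constant $C$.*

*Proof.* By translation and density, we may assume that $t=0$, $g\in C_c^\infty$ and $g(0)=0$. Then
$$\frac{|g(x)|}{|x|^2}\le\int_0^1\frac{|\nabla g(sx)|}{|sx|}\,s\,ds .$$
Minkowski's inequality and scaling give
$$\big\||x|^{-2}g\big\|\le\int_0^1s^{-1/2}\,ds\;\big\||x|^{-1}\nabla g\big\|=2\big\||x|^{-1}\nabla g\big\|.$$
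Since $|\Delta(g\omega)|\le C\big(|\Delta g|+|x|^{-1}|\nabla g|+|x|^{-2}|g|\big)$, Hardy's inequality finishes the proof. ∎

*Proof of Proposition A.* For almost every $y$, the embedding $H^2(\mathbb R^3)\subset C_b(\mathbb R^3)$ gives
$$|f(y,y_k)|\le C\|f(y,\cdot)\|_{H^2(\mathbb R^3)}.\tag{9}$$
Since $b_k(y)/w(y_k)=\frac14f(y,y_k)$, Lemma 2 yields $\|b\|_w<\infty$. Put
$$g_k(y,x)=f(y,x)-f(y,y_k)\,\frac{w(y_k)}{w(x)}\,\chi(x-y_k).$$
Then $g_k(y,y_k)=0$, and $\|g_k(y,\cdot)\|_{H^2}\le C\|f(y,\cdot)\|_{H^2}$ by (2), (3) and (9). For each $k$ we have
$$\Psi=wf=wg_k+4b_k(y)\chi(x-y_k).$$
Inserting the definition of $a$, we obtain
$$\nabla_x\Psi-\sum_kb_k(y)\otimes\Phi(x-y_k)=w(x)R(y,x)-\frac Z2\,f(y,x)\otimes(w\omega)(x),\tag{10}$$
where
$$R=(\nabla_xf-f\otimes a)+f\otimes\frac{\nabla w}{w}+\frac14\sum_kg_k\otimes\omega(x-y_k).$$
By (2) and Lemmas 2 and 3, $\int\|R(y,\cdot)\|_{H^2}^2\,dy<\infty$, and the same holds for $f$. Since $w$ and the components of $w\omega$ lie in $L^2(\mathbb R^3)$, Lemma 1 applies to both terms on the right of (10). ∎

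## 4. The singular values of the cusp operator

**Proposition B.** *Let $m,q\ge1$ be arbitrary and let $\|b\|_w<\infty$. Then $h_b\in L^1(\mathbb R^3)$ and*
$$D(M_b)=d(M_b)=\frac4{3\pi}\int h_b(t)\,dt.\tag{11}$$

*Proof.* **Step 1: an upper bound.** We show that
$$D(M_b)\le C\|b\|_w .\tag{12}$$
By (1), it suffices to treat a single nonzero kernel $K=b_k(y)\otimes\Phi(x-y_k)$. Put
$$K_\nu=1_{\mathcal C_\nu}(y_k)K,\qquad\beta_\nu=\|1_{\mathcal C_\nu}(y_k)\,b_k\|,\qquad S=\sum_\nu\beta_\nu .$$
By (3) and the Cauchy–Schwarz inequality, $S\le C\|w\|\,\|b\|_w$.

As a function of $x$, the kernel $K_\nu$ is supported in the cube of side $3$ centred at $\nu$. Expand it in the orthonormal Fourier basis of that cube, listing the frequencies $p_1,p_2,\ldots\in\frac{2\pi}3\mathbb Z^3$ by increasing length. For $y_k\in\mathcal C_\nu$, the $i$-th coefficient has modulus
$$3^{-3/2}|b_k(y)|\,|\widehat\Phi(p_i)|\le C|b_k(y)|/i,$$
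by (4). Given $n\ge1$, keep the first $n_\nu=\lfloor n\beta_\nu/S\rfloor$ terms. They define an operator of rank at most $n_\nu$. The squared $L^2$ norm of the remainder is at most
$$\frac{C\beta_\nu^2}{n_\nu+1}\le\frac{C\beta_\nu S}{n}.$$
The remainders for different $\nu$ have disjoint supports in $y$. Summing over $\nu$, we write $\operatorname{Op}(K)$ as an operator of rank at most $n$ plus an operator $L$ with $\|L\|_{\rm HS}^2\le CS^2/n$. Therefore
$$s_{2n}(\operatorname{Op}(K))\le s_n(L)\le n^{-1/2}\|L\|_{\rm HS}\le CS/n,$$
which proves (12).

**Step 2: periodization on a cube.** Let $(Gu)(t)=\int\Phi(x-t)u(x)\,dx$. Let $Q$ be a cube of side $\ell$, and let $Q^*$ be its $1$-neighbourhood. We claim that $1_QG1_{Q^c}$ is negligible.

Take a smaller concentric cube $Q'$. The operator $1_{Q'}G1_{Q^c}$ has the kernel
$$1_{Q'}(t)\,\widetilde\Phi(x-t)\,1_{Q^*\setminus Q}(x),$$
where $\widetilde\Phi\in C_c^\infty$ agrees with $\Phi$ for $|x|\ge\operatorname{dist}(Q',Q^c)$. It is trace class by Lemma 1. Hence (12), with $m=q=1$, gives
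$$D(1_QG1_{Q^c})\le D(1_{Q\setminus Q'}G)\le C\|1_{Q\setminus Q'}/w\|.$$
The right side tends to $0$ as $Q'\uparrow Q$, which proves the claim.

Let $P_Qu$ be the $\ell\mathbb Z^3$-periodic extension of $u|_Q$, multiplied by $1_{Q^*}$. The operator $P_Q$ is bounded on $L^2(\mathbb R^3)$. Put $G_Q=1_QGP_Q$. Since $u-P_Qu$ vanishes on $Q$,
$$1_QG-G_Q=1_QG1_{Q^c}(I-P_Q)\quad\text{is negligible.}\tag{13}$$
The operator $G_Q$ annihilates functions that vanish on $Q$. It acts on the Fourier basis of $L^2(Q)$ by
$$G_Qe_{Q,p}=\widehat\Phi(p)\,e_{Q,p},\qquad e_{Q,p}(x)=\ell^{-3/2}1_Q(x)e^{-ip\cdot x},\quad p\in\tfrac{2\pi}\ell\mathbb Z^3.\tag{14}$$

**Step 3: step functions.** Let $\mathcal F$ be a finite family of cubes from a grid of mesh $\ell$ in $\mathbb R^3$. Suppose that each $b_k$ is constant on every product $Q_1\times\dots\times Q_m$ with all $Q_i\in\mathcal F$, and vanishes outside these products. Then $h_b$ equals a constant $h_Q$ on each $Q\in\mathcal F$ and vanishes elsewhere.

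The operator $(Jv)(y)=\sum_kb_k(y)\otimes v(y_k)$, defined on $L^2(\mathbb R^3;\mathbb C^3)$, is bounded, and $M_b=\sum_{Q\in\mathcal F}J1_QG$. By (13), $M_b$ differs by a negligible operator from
$$\widetilde M=\sum_{Q\in\mathcal F}JG_Q .$$
By (14), for $Q\in\mathcal F$,
$$\widetilde Me_{Q,p}=\varphi_{Q,p}\otimes\widehat\Phi(p),\qquad\varphi_{Q,p}(y)=\sum_kb_k(y)\,e_{Q,p}(y_k).$$
For $p=0$ this image is zero, by (4). For $p,p'\ne0$,
$$\langle\varphi_{Q,p},\varphi_{Q',p'}\rangle=\sum_{k,l}\int\overline{b_k(y)}\cdot b_l(y)\;\overline{e_{Q,p}(y_k)}\,e_{Q',p'}(y_l)\,dy .$$
A term with $k\ne l$ vanishes on integration in $y_k$, because $\overline{b_k}\cdot b_l$ is constant in $y_k\in Q$ and $e_{Q,p}$ has mean zero. The terms with $k=l$ add up to
$$\int h_b^2\,\overline{e_{Q,p}}\,e_{Q',p'}\,dt=h_Q^2\,\delta_{QQ'}\delta_{pp'}.$$

So $\widetilde M$ maps the orthonormal system $\{e_{Q,p}\}$ to an orthogonal system, and it vanishes on the orthogonal complement. Its nonzero singular values are therefore exactly the nonzero numbers
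$$h_Q|\widehat\Phi(p)|,\qquad Q\in\mathcal F,\quad p\in\tfrac{2\pi}\ell\mathbb Z^3 .$$
By (4), counting those larger than $s$ amounts asymptotically to counting lattice points in the balls $|p|^3<8\pi h_Q/s$. Thus
$$\lim_{s\downarrow0}s\,\#\{n:s_n(\widetilde M)>s\}=\sum_{Q\in\mathcal F}\Big(\frac\ell{2\pi}\Big)^3\,\frac{4\pi}3\,8\pi h_Q=\frac4{3\pi}\int h_b\,dt .$$
Equivalently, $ns_n(\widetilde M)$ tends to this number. This proves (11) for step functions.

**Step 4: density.** The step functions of Step 3 are dense for $\|\cdot\|_w$, which is an $L^2$ norm with positive continuous weights. By (1) and (12), both $D(M_b)$ and $d(M_b)$ are continuous in this norm. Moreover $\int h_b\le\|w\|\,\|b\|_w$ and $|h_b-h_{b'}|\le h_{b-b'}$, so $\int h_b$ is finite and continuous as well. Hence (11) holds for every $b$ with $\|b\|_w<\infty$. ∎

## 5. Proof of the theorem

Take $b_k(y)=\frac14\Psi(y,y_k)$. As $j$ runs over $1,\dots,N$ and $k$ over $1,\dots,N-1$, the functions $\psi_j(y,y_k)$ run twice through the restrictions of $\psi$ to the planes where two particles coincide. Hence $h_b=h$. Propositions A and B give $h\in L^1(\mathbb R^3)$ and
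$$n\sqrt{\lambda_n(T)}=n\,s_n\big(\operatorname{Op}(\nabla_x\Psi)\big)\longrightarrow\frac4{3\pi}\int h\,dt=B .\qquad∎$$

**The original form of the constant.** In [11], $B$ is expressed through the following representation [4, Theorem 1.4]. Near a point where $x_j=x_k$ and no other collision occurs, either between particles or with the nucleus,
$$\psi=\xi_{jk}+r\,\eta_{jk},\qquad r=|x_j-x_k|,$$
with real analytic $\xi_{jk}$ and $\eta_{jk}$. We need this representation only to compare the two statements.

Near such a point, for $r>0$,
$$\Delta\psi=\frac{4\eta_{jk}}r+O(1),\qquad(V-E)\psi=\frac\psi r+O(1).$$
Multiplying the equation $\Delta\psi=(V-E)\psi$ by $r$ and letting $r\to0$ gives Kato's cusp condition $\eta_{jk}=\psi/4$ at that point. These points have full measure in the plane $x_j=x_k$. Consequently, for almost every $t$,
$$h(t)^2=2\sum_{j<k}\int_{\mathbb R^{3N-6}}|\eta_{jk}|^2\big|_{x_j=x_k=t},$$
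so $h$ is the function called $H$ in [11]. Exponential decay of $\psi$ implies $\sum_\nu\rho_\nu^{1/2}<\infty$. Theorems 2.3 and 2.4 of [11] therefore follow in full.
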